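\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\alg}{\mathtt{A}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\gain}{\mathrm{gain}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Tight Bounds for\\
Online Simple Knapsack with Reservation Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{online simple knapsack problem with reservation costs}, each
arriving item is packed, rejected, or kept available until the end for a fee of
$\alpha$ times its size. B\"ockenhauer, Burjons, Frei, Hromkovi\v{c}, Lotze,
and Rossmanith determined the optimal deterministic competitive ratio for all
$0<\alpha<1$. As $\alpha$ grows, it is successively $2$,
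$(1+\sqrt{5-4\alpha})/(2(1-\alpha))$, $2+\alpha$, and $1/(1-\alpha)$.

We give a short, self-contained proof of this theorem. All four upper bounds are
attained by one greedy algorithm, and they follow from one inequality about the
last item that a greedy packing skips. The analysis needs no size classes, no
reordering of the input, and no induction. The same inequality shows why
rejecting items is unnecessary from $\alpha=\sqrt2-1$ onwards.
\end{abstract}

\section{Introduction}

An online algorithm must answer each request before it sees the next one.
Following Sleator and Tarjan~\cite{ST85}, it is judged by its \emph{competitive
ratio}, the largest factor by which an optimal solution computed in hindsight
can outperform it.

In the \emph{online simple knapsack problem}, the requests are items, and the
task is to fill a knapsack of capacity $1$ as far as possible. If every item has
to be packed or rejected on the spot, no deterministic algorithm has a bounded
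competitive ratio~\cite{MSV95}. B\"ockenhauer et al.~\cite{BBHLR21} therefore
allowed the algorithm to \emph{reserve} an item, that is, to put off the
decision in exchange for a fee of $\alpha$ times the size of the item. The
extended version of their paper~\cite{BBFHLR} gives the optimal competitive
ratio for every $0<\alpha<1$. This is the theorem that we reprove.

Other ways of softening the irrevocable decisions include removing packed items,
for free~\cite{IT02} or for a fee~\cite{HKM14}, storing items in a bounded
buffer~\cite{HKMY19}, and recovering a few discarded
items~\cite{BKMRSW26,FGPP26}. Reservations have since been combined with removal
by Burjons et al.~\cite{BGLMR23} and extended to items with arbitrary values by
Burjons and Gehnen~\cite{BG25}. These works concern different models. For the
original model, the proof in~\cite{BBFHLR} is the only one covering all $\alpha$
that we know of.

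\subsection{Our Contributions}

We prove all bounds in Table~\ref{tab:ratios} from scratch. Here, $\phi$ denotes
the golden ratio.

\begin{table}[ht]
\caption{The optimal competitive ratios of~\cite{BBFHLR} and where we prove them.}
\label{tab:ratios}
\centering\smallskip
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{cccc}
\hline
$\alpha$ & Competitive ratio & Lower bound & Upper bound\\
\hline
$0<\alpha\le 1/4$ & $2$ & Thm.~\ref{thm:lbtwo} & Thm.~\ref{thm:ubsmall}\\
$1/4\le\alpha\le\sqrt2-1$ & $\frac{1+\sqrt{5-4\alpha}}{2(1-\alpha)}$
  & Thm.~\ref{thm:lbrest} & Thm.~\ref{thm:ubsmall}\\
$\sqrt2-1\le\alpha\le\phi-1$ & $2+\alpha$
  & Thm.~\ref{thm:lbrest} & Thm.~\ref{thm:ublarge}\\
$\phi-1\le\alpha<1$ & $\frac1{1-\alpha}$
  & Thm.~\ref{thm:lbrest} & Thm.~\ref{thm:ublarge}\\
\hline
\end{tabular}
\end{table}

Most of the work in~\cite{BBFHLR} goes into the upper bounds, which take three
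algorithms, seven lemmas, a case analysis by the number of large items, and two
inductions. We replace this by the following observation. Pack the new item, add
the reserved items greedily from largest to smallest, and look at the \emph{last}
one that does not fit. All items after it are packed and thus pay their own
fees. The items up to it are limited by the rule under which they were reserved.
Comparing these two facts gives a linear inequality (Lemma~\ref{lem:key}). For
large $\alpha$, it says that no item is ever rejected. For small $\alpha$, it
says that a rejection is always caused by the largest reserved item alone. As a
by-product, the algorithm never has to compute an optimal packing.

Several ingredients are due to~\cite{BBFHLR}. Our algorithm is essentially their
Algorithm~1, with a greedy packing in place of an optimal one. For small
$\alpha$, we follow their plan of showing that rejected items are larger than
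$1/2$ and comparing such an item with a reserved one. The adversaries in
Sections~\ref{sec:lb} and~\ref{sec:nonrej} are also theirs. There, we only
streamline the analysis and choose one item differently, which removes a nested
radical and a quartic equation.

Section~\ref{sec:ub} contains the upper bounds and Section~\ref{sec:lb} the
lower bounds. Section~\ref{sec:nonrej} recovers the results of~\cite{BBFHLR} on
algorithms that do not reject, and Section~\ref{sec:further} concludes.

\subsection{Preliminaries}

Fix a \emph{reservation factor} $0<\alpha<1$. An instance $I$ is a finite
sequence of items with sizes in $(0,1]$. We use the same letter for an item and
its size, and we write $w(X)$ for the total size of a set $X$ of items. A
\emph{packing} is a set $X$ with $w(X)\le1$, and $\opt(I)\le1$ is the largest
size of a packing. Two items \emph{conflict} if their sizes add up to more
than~$1$.

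A deterministic online algorithm $\alg$ packs (if there is room), rejects, or
reserves each item when it arrives. Once it learns that the instance has ended,
it may add reserved items to the knapsack as far as they fit. Its gain
$\gain_\alg(I)$ is the size of its final packing minus $\alpha$ times the total
size of all items it has reserved. For $0<g\le1$, we say that $\alg$
\emph{guarantees} $g$ if $\gain_\alg(I)\ge g\cdot\opt(I)$ for all $I$, that is,
if its (strict) competitive ratio is at most $1/g$. In these terms, the main
theorem reads as follows.

\begin{theorem}[B\"ockenhauer et al.~\cite{BBFHLR}]\label{thm:main}
Some deterministic online algorithm guarantees $g$ if and only if the following
three conditions hold:
\[
\textup{(a)}\ \ g\le\tfrac12;\qquad
\textup{(b)}\ \ g\le1-\alpha;\qquad
\textup{(c)}\ \ g+g^2\le1-\alpha\ \text{ or }\ (2+\alpha)g\le1.
\]
Consequently, the optimal competitive ratio is the one in Table~\ref{tab:ratios}.
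\end{theorem}

Theorems~\ref{thm:ubsmall} and~\ref{thm:ublarge} show that the conditions are
sufficient, and Theorems~\ref{thm:lbtwo} and~\ref{thm:lbrest} show that they are
necessary. To obtain the table, let $r=(1+\sqrt{5-4\alpha})/(2(1-\alpha))$ be
the unique positive root of $p(\rho)=(1-\alpha)\rho^2-\rho-1$. The conditions
say that
\[
1/g\ \ge\ \max\bigl\{2,\ 1/(1-\alpha),\ \min\{r,\,2+\alpha\}\bigr\}.
\]
Since $p(2)=1-4\alpha$ and $p(2+\alpha)=(1+\alpha)(1-2\alpha-\alpha^2)$, we have
$r\le2$ exactly for $\alpha\le1/4$, and $r\le2+\alpha$ exactly for
$\alpha\le\sqrt2-1$. Finally, $1/(1-\alpha)$ is always less than $r$, and it is
at most $2+\alpha$ exactly for $\alpha\le\phi-1$.

Both directions of the proof use the equivalence
\begin{equation}\label{eq:equiv}
g+g^2\le1-\alpha\quad\Longleftrightarrow\quad g(g+\alpha)\le(1-\alpha)(1-g).
\end{equation}

\section{Upper Bounds}\label{sec:ub}

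Throughout this section, let $0<g\le1-\alpha$. Algorithm~\ref{alg:greedy} keeps
the reserved items in a set $S$. It stops as soon as a greedy packing secures a
gain of $g$. Until then, it reserves a new item if it fits together with all
of~$S$, and rejects it otherwise. To \emph{commit} to a packing $P$ means to pack
the current item if it belongs to $P$, to discard all later items, and to add
the reserved items of $P$ at the end.

\begin{algorithm}[ht]
\begin{algorithmic}[1]
\State $S:=\emptyset$
\For{each arriving item $x$}
  \State $P:=\{x\}$
  \For{each $y\in S$ in order of nonincreasing size}
    \State add $y$ to $P$ if $w(P)+y\le1$, and \emph{skip} $y$ otherwise
  \EndFor
  \If{$w(P)-\alpha w(S)\ge g$} commit to $P$ and stop\label{line:stop}
  \ElsIf{no item was skipped} reserve $x$ and add it to $S$
  \Else{} reject $x$\label{line:reject}
  \EndIf
\EndFor
\State pack $S$\label{line:end}
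\end{algorithmic}
\caption{Greedy algorithm with target gain $g$}
\label{alg:greedy}
\end{algorithm}

By construction, $S$ is always a packing. If an item $z$ is reserved when the
total size reserved so far is $R$, then nothing was skipped and the test in
line~\ref{line:stop} failed, so
\begin{equation}\label{eq:reserve}
z+(1-\alpha)R<g.
\end{equation}

Two kinds of runs are immediate. If the algorithm stops in line~\ref{line:stop},
it gains at least $g\ge g\cdot\opt(I)$. If it reaches line~\ref{line:end} and
$S$ contains an optimal packing, it gains $(1-\alpha)w(S)\ge g\cdot\opt(I)$.
Hence, \emph{we only need to consider runs that reach line~\ref{line:end} after
rejecting an item of an optimal packing.} The next lemma describes what a
rejection requires.

\begin{lemma}\label{lem:key}
Suppose that $x$ is rejected in line~\ref{line:reject}. In the scan of $S$ made
for $x$, let $y$ be the last item skipped, and let $b$ be the total size of all
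items of $S$ scanned before $y$. Then
\begin{equation}\label{eq:key}
(1-\alpha-g)\,b\ <\ \bigl((2+\alpha)g-1\bigr)\,y.
\end{equation}
\end{lemma}

\begin{proof}
Among $y$ and the items scanned before it, let $z$ be the one that arrived last.
Then $z\ge y$, and a total size of at least $b+y-z$ had been reserved before $z$
arrived. By~\eqref{eq:reserve},
\[
g\ >\ z+(1-\alpha)(b+y-z)\ \ge\ y+(1-\alpha)b.
\]
Let $c$ be the total size of the items scanned after $y$. When $y$ was skipped,
the size of $P$ already exceeded $1-y$, and afterwards it grew by $c$. Since the
test in line~\ref{line:stop} failed,
\[
g\ >\ (1-y+c)-\alpha(b+y+c)\ \ge\ 1-(1+\alpha)y-\alpha b.
\]
Together, these give
\[
(1-g)\bigl(y+(1-\alpha)b\bigr)\ <\ g(1-g)\ <\ g\bigl((1+\alpha)y+\alpha b\bigr),
\]
and comparing the outer terms yields~\eqref{eq:key}.
\end{proof}

\subsection{Upper Bound for $0<\alpha\le\sqrt2-1$}

\begin{theorem}\label{thm:ubsmall}
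If $g\le1/2$ and $g+g^2\le1-\alpha$, then Algorithm~\ref{alg:greedy}
guarantees~$g$.
\end{theorem}

\begin{proof}
Consider a run that reaches line~\ref{line:end}. Let $x$ be any rejected item,
and take $y$ and $b$ from Lemma~\ref{lem:key}. As $\alpha\le1-g$ and $g\le1/2$,
\[
(2+\alpha)g-1\ \le\ (3-g)g-1\ =\ g^2-(1-g)(1-2g)\ \le\ g^2\ \le\ 1-\alpha-g.
\]
Thus,~\eqref{eq:key} gives $g^2b<g^2y$, that is, $b<y$. Every item scanned
before $y$ has size at least $y$, so there is no such item. Therefore, $x$
conflicts with $y$, and $y$ is the only item skipped. Since $y<g\le1/2$
by~\eqref{eq:reserve}, we obtain $x>1/2$.

Every reserved item other than $y$ lies in $P$ and covers its own fee. Hence,
when $x$ is rejected,
\[
x-\alpha y\ \le\ w(P)-\alpha w(S)\ <\ g\ <\ g(x+y).
\]
This means that $(1-g)x<(g+\alpha)y$, and~\eqref{eq:equiv} turns it into
$gx<(1-\alpha)y$.

Now let $x$ be a rejected item in an optimal packing. This packing contains
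neither the item $y$ belonging to $x$ nor a second rejected item, since all
rejected items are larger than $1/2$. With $S$ denoting the final set of
reserved items,
\[
g\cdot\opt(I)\ \le\ gx+g\bigl(w(S)-y\bigr)
\ \le\ (1-\alpha)y+(1-\alpha)\bigl(w(S)-y\bigr)\ =\ (1-\alpha)w(S),
\]
which is the gain of the algorithm.
\end{proof}

\subsection{Upper Bound for $\sqrt2-1\le\alpha<1$}

\begin{theorem}\label{thm:ublarge}
If $g\le1-\alpha$ and $(2+\alpha)g\le1$, then Algorithm~\ref{alg:greedy} never
executes line~\ref{line:reject}, and it guarantees~$g$.
\end{theorem}

\begin{proof}
The left-hand side of~\eqref{eq:key} would be nonnegative and the right-hand
side nonpositive. So no rejection occurs, and every run is of one of the two
immediate kinds.
\end{proof}

\section{Lower Bounds}\label{sec:lb}

Let $\alg$ be any deterministic online algorithm that guarantees $g$. We derive
conditions (a), (b), and~(c) by offering it items that it cannot afford to pack.

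\begin{lemma}\label{lem:nopack}
Suppose that $\alg$ has reserved all items so far, with total size $R$. If the
next item $x$ conflicts with each of them and $x-\alpha R<g$, then $\alg$ does
not pack $x$. A first item $x<g$ is always reserved.
\end{lemma}

\begin{proof}
If $\alg$ packs $x$, end the instance with an item of size $1$. Nothing fits
next to $x$, so $\alg$ gains at most $x-\alpha R<g$, while the optimum is $1$.
If $\alg$ rejects the first item, end the instance at once, leaving $\alg$ with
gain~$0$.
\end{proof}

\subsection{Tight Lower Bound for $0<\alpha\le1/4$}

\begin{theorem}\label{thm:lbtwo}
For every $0<\alpha<1$, condition \textup{(a)} is necessary.
\end{theorem}

\begin{proof}
Suppose that $g>1/2$, and present items $x_1>x_2>\cdots$ from the interval
$(1/2,g)$ for as long as $\alg$ reserves them. By Lemma~\ref{lem:nopack}, none
of them is packed on arrival. If $\alg$ rejects $x_k$, end the instance with the
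item $1-x_k$, making the optimum $1$. The items $x_1,\dots,x_{k-1},1-x_k$ left
to $\alg$ conflict pairwise and are all smaller than $g$, so $\alg$ gains less
than $g$. Hence, $\alg$ reserves every $x_k$. Ending the instance after
$\lceil2/\alpha\rceil$ items then makes its gain negative, a contradiction.
\end{proof}

\subsection{Tight Lower Bound for $1/4\le\alpha<1$}

\begin{theorem}\label{thm:lbrest}
For every $0<\alpha<1$, conditions \textup{(b)} and \textup{(c)} are necessary.
\end{theorem}

\begin{proof}
On an instance with a single item $x<g$, the algorithm reserves $x$ by
Lemma~\ref{lem:nopack} and gains at most $(1-\alpha)x$. This proves~(b).

Suppose that (c) fails, and put
\[
s_0=\frac{1-g}{1+\alpha},\qquad t=\frac{g+\alpha}{1+\alpha},\qquad u=g+\alpha.
\]
Then $s_0+t=1$ and $t-\alpha s_0=g$. From $(2+\alpha)g>1$, we get $s_0<g$. So
every $s$ slightly larger than $s_0$ satisfies
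\begin{equation}\label{eq:st}
s<g,\qquad s+t>1,\qquad t-\alpha s<g.
\end{equation}
From $g+g^2>1-\alpha$ and~\eqref{eq:equiv}, we get $(1-\alpha)s_0<gt$, so we can
choose $s$ such that also $(1-\alpha)s<gt$. By (a) and (b), we have
$0<s<1/2<t<u\le1$, and these three items conflict pairwise.

Present $s$ and then $t$. By Lemma~\ref{lem:nopack}, $\alg$ reserves $s$ and
does not pack $t$. If it rejected $t$, ending the instance would leave it with
at most $(1-\alpha)s<gt$. So it reserves $t$, too. Now present $u$ as the last
item. Since $u-\alpha(s+t)<g$, it is not packed on arrival. According to whether
$u$ is rejected or reserved, $\alg$ gains at most
\[
t-\alpha(s+t)<g-\alpha t\qquad\text{or}\qquad u-\alpha(s+t+u)<g-\alpha u.
\]
Both values are below $g-\alpha/2$, and the optimum is $u$. Hence,
$gu<g-\alpha/2$, that is,
\[
\alpha\ <\ 2g(1-u)\ \le\ 1-u.
\]
However, $1-u=1-\alpha-g<g^2\le1/4$, and therefore $\alpha=u-g>3/4-1/2=1/4$.
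This is a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Nonrejecting Algorithms}\label{sec:nonrej}

As in~\cite{BBFHLR}, call an algorithm \emph{nonrejecting} if it reserves every
item until it commits to its final packing or the instance ends.

\begin{theorem}[\cite{BBFHLR}]\label{thm:nonrej}
The optimal competitive ratio of deterministic nonrejecting algorithms is
$\max\{2+\alpha,\,1/(1-\alpha)\}$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:ublarge} gives the upper bound. Conversely, let a nonrejecting
algorithm guarantee $g$. Conditions (a) and (b) hold, so it remains to rule out
$(2+\alpha)g>1$. Under this assumption, there are $s<1/2<t<1$
satisfying~\eqref{eq:st}, as above. Present the pairwise conflicting items
$s,t,t,\dots$\,. If the algorithm ever commits, it gains at most
$\max\{s,\,t-\alpha s\}<g$, and we end the instance with an item of size~$1$.
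Otherwise, we end the instance once the fees exceed~$1$. In both cases, the
guarantee is violated.
\end{proof}

A comparison with Table~\ref{tab:ratios} shows that the option to reject helps
precisely for $\alpha<\sqrt2-1$. This threshold can be seen in
Lemma~\ref{lem:key}: for the optimal $g$, the coefficient $(2+\alpha)g-1$ is
positive exactly in this range.

\section{Further Work}\label{sec:further}

Lemma~\ref{lem:key} rests on two features of the model: the reservation rule is
linear, and a packed item covers its own fee. It may therefore adapt to other
fee structures, such as the one proposed in~\cite{BBFHLR} in which the fee of a
packed item is paid back. It would also be interesting to know whether a similar
inequality shortens the analysis of reservations combined with
removal~\cite{BGLMR23}.

\end{document}
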